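\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hp}{\widehat\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{Necessary and sufficient conditions for the well-posedness of a generalized fractional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
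\maketitle

\begin{abstract}\noindent
We study the viscous or nonviscous Cahn--Hilliard system governed by fractional powers $A^{2r}$ and $B^{2\sigma}$ of two selfadjoint monotone operators with compact resolvents, with a possibly singular potential and a forcing term~$u$. Colli, Gilardi and Sprekels proved its well-posedness under restrictions on the kernel of~$A$, for coercive potentials, and for $u$ having one time derivative. We remove the restrictions on the operators and the coercivity. For every pair $(A,B)$ and every $s\ge0$, we show that one interpolation inequality decides whether all forcing terms of class $H^s$ in time are admissible for all potentials. For elliptic operators we characterize solvability for each fixed potential and initial datum. In the case of Laplacians, with unrelated boundary conditions, a solution exists for every $u\in H^s(0,T;L^2(\Omega))$ if and only if the initial datum has finite energy and satisfies a Landesman--Lazer type condition, and either the system is viscous or $s\ge r/(2r+2\sigma)$. We also prove that the chemical potential is unique for the regular and logarithmic potentials, and that $\sigma=1/8$ is the threshold for its uniqueness in the double obstacle case.
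\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\le3$, be a smooth bounded domain and let $H=L^2(\Omega)$. This paper concerns the system
\begin{equation}\label{system}
\partial_ty+A^{2r}\mu=0,\qquad \tau\partial_ty+B^{2\sigma}y+f'(y)=\mu+u,\qquad y(0)=y_0
\end{equation}
for an order parameter $y$ and a chemical potential~$\mu$. Here $r,\sigma>0$ and $\tau\ge0$, and the powers of the selfadjoint monotone operators $A$ and $B$ are taken in the spectral sense. The classical Cahn--Hilliard system corresponds to $\tau=0$, $r=\sigma=1/2$, and the Neumann Laplacian. The potential $f=\hb+\hp$ is the sum of a convex function and a smooth perturbation. The usual choices of $\hb(\rho)$ are
\[
\tfrac14\rho^4,\qquad (1+\rho)\ln(1+\rho)+(1-\rho)\ln(1-\rho),\qquad I_{[-1,1]}(\rho),
\]
where $I_{[-1,1]}$ is the indicator function. They give the regular, the logarithmic and the double obstacle potential.

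Nonlocal Cahn--Hilliard systems with particular operators were studied in \cite{ABG,AkSS,Gal}, among others. The general system \eqref{system} was introduced by Colli, Gilardi and Sprekels. Their main result \cite[Thm.~2.6]{CGS1} gives the existence of a solution and the uniqueness of $y$ under the following hypotheses. Either $A$ is injective, or $\ker A$ consists of the constants, the constants belong to $D(B^\sigma)$, and the mean value of $y_0$ is interior to the domain of~$\hb$. Moreover, $y_0$ has finite energy, $f$ grows at least quadratically, and $u\in H^1(0,T;H)$. In \cite{CGS2} the last hypothesis is replaced by $u\in W^{1,1}(0,T;H)$, and the others are kept. If $\ker A\ne\{0\}$, the uniqueness of $\mu$ is obtained in \cite[Rem.~4.1]{CGS1} when $\hb\in C^1(\R)$ and $y$ is bounded, while an example in \cite{CGS2} shows that it can fail if $\hb$ has an interior corner. Recently, Bonfoh, Grasselli and Schimperna \cite{BGS} treated the unforced nonviscous system for powers less than one of the Neumann Laplacian and for single-valued singular nonlinearities. They obtain a unique pair $(y,\mu)$ with additional space regularity, and they study the global attractor.

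Our aim is to find out which hypotheses are really needed. We show that $A$ and $B$ can be arbitrary, that $f$ need not be coercive, and that $u$ needs far less than one time derivative (Theorem~\ref{Main}). The condition that we put on the time regularity is optimal for every pair of operators and every exponent (Theorem~\ref{Converse}). For elliptic operators all our conditions are necessary, for each fixed potential and initial datum (Theorem~\ref{Elliptic}). For the classical system, for instance, the forcing terms in $H^s(0,T;H)$ are all admissible precisely when $s\ge1/4$. The uniqueness of $\mu$ is the subject of Theorem~\ref{Mu}.

The main difficulty is the term $\int_0^T(u,\partial_ty)$ in the energy identity, which cannot be integrated by parts. We use the convexity of the energy to bound the $H^{1/2}$ norm and the quadratic variation of $t\mapsto y(t)\in D(B^\sigma)$ in terms of the dissipation. Together, these two quantities control the above term, even at the critical exponents. The idea that half a time derivative of the datum can replace a full one in a parabolic variational inequality is due to Savar\'e \cite{Sav}, who works with data in the Besov class $B^{1/2}_{2,1}$. The critical Sobolev classes considered here are not of that type, and we use no result of \cite{Sav}. The use of variation norms to control an integral goes back to Young \cite{Young}. We view the system as a constrained gradient flow with a Lagrange multiplier, as is done in \cite{KNP} for the classical case. Truncated test functions related to those of Lemma~\ref{Local} appear in~\cite{ABG}.

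The results are stated in Section~\ref{STAT}, and the tools are collected in Section~\ref{AUX}. Uniqueness is treated in Section~\ref{UNIQ}. In Section~\ref{APPR} we derive the a priori estimates for smooth forcing terms, and in Section~\ref{EXIS} we pass to the limit and construct~$\mu$. Section~\ref{NEC} contains the proofs of necessity.

\section{Statement of the problem and results}\label{STAT}

We fix $T,r,\sigma>0$ and $\tau\ge0$, and set $Q=\Omega\times(0,T)$. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\dual\cdot\cdot$ denotes any duality pairing that extends the latter. Our standing assumptions are the following:
\begin{align}
&\text{$A$ and $B$ are monotone selfadjoint operators in $H$ with compact resolvents;}\label{hpAB}\\
&\text{$\hb:\R\to[0,+\infty]$ is convex and l.s.c., and $\hb(0)=0$;}\label{hpb}\\
&\text{$\hp\in C^1(\R)$, and $\pi:=\hp\,'$ is Lipschitz continuous with constant $L_\pi$.}\label{hpp}
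\end{align}
We put $\beta=\partial\hb$ and denote by $a\le0\le b$ the possibly infinite endpoints of the effective domain of~$\hb$. The space $\N=\ker A$ has finite dimension, and $P$ is the orthogonal projection onto it. We set
\begin{gather*}
W=D(A^r),\quad \|w\|_W^2=\|Pw\|^2+\|A^rw\|^2,\qquad V=D(B^\sigma),\quad\|v\|_V^2=\|v\|^2+\|B^\sigma v\|^2,\\
V_0=V\cap\N^\perp,\qquad \|v\|_X^2=\|v\|_{W^*}^2+\tau\|v\|^2,\\
\Psi(v)=\iO\hb(v),\qquad \D=\{v\in V:\ \Psi(v)<+\infty\},
\end{gather*}
and we regard $B^{2\sigma}$ as an operator from $V$ to~$V^*$.

The notion of solution is that of \cite{CGS1}. Given $y_0\in V$ and $u\in L^2(0,T;V^*)$, a \emph{solution} is a pair $(y,\mu)$ such that $y(0)=y_0$,
\begin{equation}\label{reg}
\begin{gathered}
y\in H^1(0,T;W^*)\cap L^\infty(0,T;V),\quad \tau\partial_ty\in L^2(0,T;H),\\
\mu\in L^2(0,T;W),\quad\hb(y)\in L^1(Q),
\end{gathered}
\end{equation}
and, a.e.\ in $(0,T)$,
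\begin{align}
&\dual{\partial_ty}w+(A^r\mu,A^rw)=0\quad\text{for all }w\in W,\label{first}\\
&\dual\xi{v-y}\le\Psi(v)-\Psi(y)\quad\text{for all }v\in V,\label{second}
\end{align}
where $\xi:=\mu+u-\tau\partial_ty-B^{2\sigma}y-\pi(y)$.

Our first condition concerns the conserved quantity $Py$:
\begin{equation}\tag{K}\label{K}
\text{$Py_0$ lies in the relative interior of the convex set $P(\D)\subset\N$.}
\end{equation}
The second one concerns the forcing term. Let $Z$ be a Hilbert space with $V\subset Z\subset W^*$, the embeddings being continuous and dense, so that $W\subset Z^*\subset V^*$ in the same sense. The main example is $Z=Z^*=H$. For $s\ge0$ we set $\Gamma_s(h)=\int_h^{2T}t^{2s-2}\,dt$ and ask that, for some constant $C_s$,
\begin{equation}\tag{I$_s$}\label{I}
\Gamma_s(h)\,\|v\|_Z^2\le C_s\bigl(\|v\|_V^2+h^{-1}\|v\|_X^2\bigr)\quad\text{for all $v\in V_0$ and $h\in(0,T]$}.
\end{equation}

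\begin{remark}\label{RemI}
If $s>1/2$, then $\Gamma_s$ is bounded and \eqref{I} always holds. If $\tau>0$ and $Z=H$, it holds for every $s\ge0$. In general, by optimizing in $h$ one sees that \eqref{I} is equivalent to the validity on $V_0\setminus\{0\}$ of
\begin{align*}
&\|v\|_Z\le C\|v\|_V^{2s}\|v\|_X^{1-2s}&&\text{if }0\le s<1/2,\\
&\|v\|_Z^2\,\ln\bigl(2+\|v\|_V/\|v\|_X\bigr)\le C\|v\|_V^2&&\text{if }s=1/2.
\end{align*}
The last inequality fails for every pair $(A,B)$ if $Z=V$. It also fails if $Z=H$, $\tau=0$ and $A=\exp(B^{3\sigma})$, as the eigenvectors of $B$ show.
\end{remark}

\begin{theorem}\label{Main}
Assume \eqref{hpAB}--\eqref{hpp}. Let $y_0\in\D$ satisfy \eqref{K}, and let $s\ge0$ satisfy \eqref{I}. Then a solution exists for every $u\in H^s(0,T;Z^*)$. The functions $y$ and $\mu-P\mu$ are unique, $y$ belongs to $C^0([0,T];V)\cap H^{1/2}(0,T;V)$, and
\begin{align}
&\|y\|^2_{H^1(0,T;W^*)\cap C^0([0,T];V)\cap H^{1/2}(0,T;V)}+\tau\|\partial_ty\|^2_{L^2(Q)}+\|A^r\mu\|^2_{L^2(Q)}+\sup_{t\in[0,T]}\Psi(y(t))\notag\\
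&\le K_1M,\qquad\text{where}\quad M:=1+\|y_0\|_V^2+\Psi(y_0)+\|u\|^2_{H^s(0,T;Z^*)}.\label{bound}
\end{align}
One can choose $\mu$ so that $\|P\mu\|_{L^2(Q)}\le K_2M$, with $K_2$ depending also on~$y_0$. Finally, any two solutions, with data $y_{0,i}\in V$ and $u_i\in L^2(0,T;V^*)$ such that $Py_{0,1}=Py_{0,2}$, satisfy
\begin{equation}\label{contdep}
\sup_{t\in[0,T]}\|(y_1-y_2)(t)\|_X+\|y_1-y_2\|_{L^2(0,T;V)}\le K_3\bigl(\|y_{0,1}-y_{0,2}\|_X+\|u_1-u_2\|_{L^2(0,T;V^*)}\bigr).
\end{equation}
The constants $K_1$ and $K_3$ do not depend on the data. For $\tau\in[0,1]$, the three constants depend on $\tau$ only through~$C_s$.
\end{theorem}

Under the hypotheses of \cite{CGS1}, either $\N=\{0\}$ or $\D$ contains all constants close to the mean value of $y_0$. Hence \eqref{K} holds, and the existence, uniqueness and stability statements of \cite[Thm.~2.6]{CGS1} follow by taking $Z=H$ and $s=1$. The forcing terms of \cite{CGS2} are covered by Remark~\ref{RemW11}. The next result shows that \eqref{I} cannot be weakened for any pair of operators.

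\begin{theorem}\label{Converse}
Assume \eqref{hpAB}, and let $\hb=0$, $\pi$ be linear, $y_0=0$ and $s\ge0$. If a solution exists for every $u\in H^s(0,T;Z^*)$, then \eqref{I} holds.
\end{theorem}

We now turn to elliptic operators. Let $\widetilde H^p(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^p(\R^d)$. We assume that $a<b$ and that, for some $p,q>0$, there are continuous embeddings
\begin{equation}\tag{E}\label{E}
\widetilde H^p(\Omega)\subset W\subset H^p(\Omega),\qquad \widetilde H^q(\Omega)\subset V\subset H^q(\Omega).
\end{equation}
If each of $A$ and $B$ is the Dirichlet or the Neumann Laplacian, then \eqref{E} holds with $p=2r$ and $q=2\sigma$, by elliptic regularity for integer powers and by interpolation. The same argument applies to regular elliptic operators of any order.

\begin{theorem}\label{Elliptic}
Assume \eqref{hpAB}--\eqref{hpp}, \eqref{E} and $a<b$. Fix $y_0\in V$ and $s\ge0$. A solution exists for every $u\in H^s(0,T;H)$ if and only if the following three conditions hold:
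\begin{itemize}
\item[(i)] $\hb(y_0)\in L^1(\Omega)$;
\item[(ii)] $\displaystyle\iO e\,y_0<b\iO e^+-a\iO e^-$ for every $e\in\ker A\setminus\{0\}$, with the convention $\infty\cdot0=0$;
\item[(iii)] $\tau>0$, or $s\ge s_*:=\dfrac p{2(p+q)}$.
\end{itemize}
If {\rm(i)} or {\rm(ii)} fails, there is no solution for some time-independent $u\in H$.
\end{theorem}

Condition (ii) has the form of the Landesman--Lazer condition \cite{LL}. If $\N$ consists of the constants, it says that the mean value of $y_0$ lies in $(a,b)$. For example, $A$ may be the Neumann and $B$ the Dirichlet Laplacian, with any $\sigma>0$; in \cite{CGS1} this requires $\sigma<1/4$.

\begin{theorem}\label{Mu}
Assume \eqref{hpAB}--\eqref{hpp}, \eqref{E} and $a<b$.
\begin{itemize}
\item[(a)] If $\beta$ is single-valued, there is at most one solution $(y,\mu)$.
\item[(b)] Let $\hb=I_{[-1,1]}$, let $\N$ consist of the constants, and let $B$ be the Dirichlet or the Neumann Laplacian. Consider data $u\in L^2(0,T;H)$ and $y_0\in\D$ with mean value in $(-1,1)$. If $\sigma\ge1/8$, there is at most one solution. If $\sigma<1/8$, some of these data have infinitely many solutions.
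\end{itemize}
\end{theorem}

\begin{remark}
Without \eqref{E}, we do not claim that \eqref{K} is necessary, nor that \eqref{I} is necessary for each single nonlinear potential. As in \cite{CGS1}, the second equation is understood as a variational inequality.
\end{remark}

\section{Auxiliary material}\label{AUX}

We write $y'=\partial_ty$, and $c$ denotes positive constants that may change from line to line.

\step{The reduced problem}
Let $X=\N^\perp$ if $\tau>0$, and let $X$ be the annihilator of $\N$ in $W^*$ if $\tau=0$. With the norm $\|\cdot\|_X$, this is a Hilbert space in which $V_0$ is dense. For $g\in X$, define $\G g\in W\cap\N^\perp$ by $(A^r\G g,A^rw)=\dual gw$ for all $w\in W$. Then $\|\G g\|_W=\|g\|_{W^*}$, and $(g,v)_X=(\G g+\tau g,v)$ for $v\in V_0$. Since $V$ is compactly embedded in $H$, Ehrling's lemma gives a constant $\kappa$, independent of $\tau$, such that
\begin{equation}\label{ehr}
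\|B^\sigma v\|^2-L_\pi\|v\|^2\ge\tfrac12\|v\|_V^2-\kappa\|v\|_X^2\quad\text{for all }v\in V.
\end{equation}
Set $\D_0=\D\cap(y_0+V_0)$ and $E(v)=\frac12\|B^\sigma v\|^2+\Psi(v)+\iO\hp(v)$. Expanding the smooth terms of $E$ at $y_0$ and using \eqref{ehr}, we find that
\begin{equation}\label{coerc}
E(v)\ge\tfrac18\|v-y_0\|_V^2+\Psi(v)-\tfrac\kappa2\|v-y_0\|_X^2-c(1+\|y_0\|_V^2)\quad\text{for }v\in\D_0 .
\end{equation}
By \eqref{ehr} and \eqref{coerc}, the functional $\varphi$ on $X$ given by $\varphi(z)=E(y_0+z)+\frac\kappa2\|z\|_X^2$ for $z\in V_0$, and by $+\infty$ otherwise, is convex and l.s.c.

The \emph{reduced problem} is to find $y$ such that $y-y_0\in H^1(0,T;X)\cap L^\infty(0,T;V_0)$, $y(0)=y_0$ and, a.e.\ in $(0,T)$, $y\in\D_0$ and
\begin{equation}\label{R1}
\dual{u-B^{2\sigma}y-\pi(y)}{v-y}-(y',v-y)_X\le\Psi(v)-\Psi(y)\quad\text{for all }v\in\D_0 .
\end{equation}
Such a function is weakly continuous from $[0,T]$ to~$V$. Inequality \eqref{R1} is equivalent to
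\begin{equation}\label{R2}
\dual u{v-y}-(y',v-y)_X\le E(v)-E(y)-\tfrac14\|v-y\|_V^2+\tfrac\kappa2\|v-y\|_X^2\quad\text{for all }v\in\D_0 .
\end{equation}
Indeed, \eqref{R2} follows from \eqref{R1} and \eqref{ehr}. For the converse, replace $v$ by $y+\eps(v-y)$, use the convexity of $\Psi$, divide by $\eps$, and let $\eps\searrow0$. In the same way, if $u$ takes values in $W$ and $\tilde u\in X$ is defined by $(\tilde u,z)_X=\dual uz$ for $z\in X$, then \eqref{R1} is equivalent to
\begin{equation}\label{GF}
z'+\partial\varphi(z)\ni\tilde u+\kappa z,\qquad z=y-y_0 .
\end{equation}
If $(y,\mu)$ is a solution, then \eqref{first} gives $Py=Py_0$ and $\mu-P\mu=-\G y'$. Thus $y$ solves the reduced problem.

\step{Seminorms in time}
Let $J\subset[0,T]$ be a compact interval of length $\ell$, let $Y$ be a Hilbert space, and let $0<\theta<1$. For $g\in L^2(J;Y)$, we denote by $g_J$ its mean value and set
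\[
[g]^2_{\theta,J,Y}=\int_J\int_J\frac{\|g(t)-g(t')\|_Y^2}{|t-t'|^{1+2\theta}}\,dt\,dt' .
\]
Let $g_k$ and $g_k^\sharp$, $k\ge1$, be its coefficients in the orthonormal cosine and sine bases of $L^2(J)$, and let $\omega_k=k\pi/\ell$ be the frequencies (in this expression and in similar ones, $\pi$ is the number). With constants depending only on $\theta$,
\begin{align}
\sum_k\omega_k^{2\theta}\|g_k\|_Y^2&\simeq[g]^2_{\theta,J,Y},\label{F1}\\
\sum_k\omega_k^{2\theta}\|g^\sharp_k\|_Y^2&\le c\,[g]^2_{\theta,J,Y}+c\int_J\frac{\|g(t)\|_Y^2}{\operatorname{dist}(t,\partial J)^{2\theta}}\,dt.\label{F2}
\end{align}
These standard facts follow by extending $g$ to an even, respectively odd, $2\ell$-periodic function, applying Parseval's identity to $g(\cdot+h)-g$, and integrating against $h^{-1-2\theta}dh$ over $(0,\infty)$.

Now let $0\le s<1$, $u\in C^\infty([0,T];W)$ and $y-y_0\in H^1(0,T;X)\cap L^\infty(0,T;V_0)$. We define
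\begin{gather*}
D(J)^2=\int_J\|y'\|_X^2,\qquad \var(J)^2=\sup_{t_0<\dots<t_n\text{ in }J}\ \sum_{i=1}^n\|y(t_i)-y(t_{i-1})\|_V^2,\\
N(J)^2=[y]^2_{1/2,J,V}+\var(J)^2+D(J)^2 .
\end{gather*}
We also put $F(J)=[u]_{s,J,Z^*}$ if $s>0$, and $F(J)=\|u\|_{L^2(J;Z^*)}$ if $s=0$. The squares of these quantities are superadditive: for instance, $\sum_iN(J_i)^2\le N(J)^2$ if the intervals $J_i\subset J$ do not overlap. Moreover,
\begin{equation}\label{poinc}
\int_J\|u-u_J\|_{Z^*}^2\le\ell^{2s}F(J)^2 .
\end{equation}
The next lemma replaces the integration by parts in time.

\begin{lemma}\label{Key}
Assume \eqref{I} and $N(J)<+\infty$. Then, with $c$ independent of $J$, $u$ and $y$,
\begin{align}
\|y(t)-y(t')\|_Z&\le c\,\ell^{1/2-s}N(J)\quad\text{for }t,t'\in J,\label{k1}\\
\sum_k\omega_k|\dual{u_k}{y_k}|&\le c\,F(J)N(J),\label{k2}\\
\Bigl|\int_J\dual{u-u_J}{y'}\Bigr|&\le c\,F(J)N(J).\label{k3}
\end{align}
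\end{lemma}

\begin{proof}
If $I\subset J$ is an interval and $t,t'\in I$, then $\|y(t)-y(t')\|_X^2\le|I|D(I)^2$. Hence \eqref{I} yields
\begin{equation}\label{osc}
\Gamma_s(h)\|y(t)-y(t')\|_Z^2\le C_sN(I)^2\quad\text{if }|I|\le h\le T.
\end{equation}
Since $\Gamma_s(h)\ge\int_h^{2h}t^{2s-2}dt\ge h^{2s-1}/c$, this gives \eqref{k1}. Next, we apply \eqref{I} to $y_k\in V_0$ with $h=1/\omega_k$. As $\sum_k\omega_k^2\|y_k\|_X^2=D(J)^2$, we obtain from \eqref{F1} that
\begin{equation}\label{interior}
\sum_k\omega_k^{2-2s}\|y_k\|_Z^2\le c\sum_k\bigl(\omega_k\|y_k\|_V^2+\omega_k^2\|y_k\|_X^2\bigr)\le c\,N(J)^2 .
\end{equation}
Together with $\sum_k\omega_k^{2s}\|u_k\|_{Z^*}^2\le cF(J)^2$, this proves \eqref{k2}.

If $s=0$, letting $h\searrow0$ in \eqref{I} gives $\|v\|_Z\le c\|v\|_X$ on $V_0$. By density, $|\dual wz|\le c\|w\|_{Z^*}\|z\|_X$ for $w\in W$ and $z\in X$, and \eqref{k3} follows from the Schwarz inequality.

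Let $s>0$ and $J=[t_1,t_2]$. Denote by $\lambda$ the affine function that agrees with $y$ at $t_1$ and $t_2$, and set $\zeta=y-\lambda$. Since $\lambda'$ is constant and $\zeta$ vanishes at both endpoints,
\[
\int_J\dual{u-u_J}{y'}=\sum_k\omega_k\dual{u_k}{\zeta^\sharp_k}.
\]
It therefore suffices to bound the right-hand side of \eqref{F2} by $cN(J)^2$ for $g=\zeta$, $Y=Z$ and $\theta=1-s$. The seminorm of $y$ is controlled by \eqref{F1} and \eqref{interior}. On the left half of $J$ we write $\zeta=(y-y(t_1))-(\lambda-\lambda(t_1))$, and we proceed similarly on the right half. All terms involving $\lambda$ are at most $c\,\ell^{2s-1}\|y(t_2)-y(t_1)\|_Z^2$, which is controlled by \eqref{k1}. By symmetry, it remains to prove that
\[
\mathcal H:=\int_0^\ell\|y(t_1+h)-y(t_1)\|_Z^2\,h^{2s-2}\,dh\le c\,N(J)^2 .
\]
For $s>1/2$ this follows from \eqref{k1}. For $s\le1/2$ we have $\Gamma_s(0+)=+\infty$, so we can define $h_i\searrow0$ by $\Gamma_s(h_i)=2^i\Gamma_s(\ell)$, $i\ge0$. Let $O_i$ be the oscillation in $Z$ of $y$ on $J_i=[t_1+h_{i+1},t_1+h_i]$. By \eqref{osc} and superadditivity,
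\[
\sum_i\Gamma_s(h_i)O_i^2\le C_sN(J)^2 .
\]
Inequality \eqref{osc} also shows that $y(t_1+h)\to y(t_1)$ in $Z$ as $h\searrow0$. Hence $\|y(t)-y(t_1)\|_Z\le\sum_{j\ge i}O_j$ for $t\in J_i$. Since $\int_{h_{i+1}}^{h_i}h^{2s-2}dh=\Gamma_s(h_i)$, Young's inequality for discrete convolutions gives
\[
\mathcal H\le\sum_i\Bigl(\sum_{j\ge i}2^{(i-j)/2}\,\Gamma_s(h_j)^{1/2}O_j\Bigr)^2\le c\sum_j\Gamma_s(h_j)O_j^2\le c\,N(J)^2.\qedhere
\]
\end{proof}

\step{Test functions in the elliptic case}
For $\eta\in C_c^\infty(\R)$, the map $v\mapsto\eta(v)$ sends bounded sets of $H^q(\Omega)$ to bounded sets, for every $q>0$. Indeed, if $q<3/2$, the map $v\mapsto v^+$ is bounded on $H^q$ by \cite{BoM}, and $\eta(v)=\int_\R\eta''(\rho)(v-\rho)^+d\rho$. If $q\ge3/2$, then $H^q\subset W^{1,2q}$ because $d\le3$, and composition with $\eta-\eta(0)$ is bounded from $H^q\cap W^{1,2q}$ to $H^q$ by \cite{BrM,MS}. We combine this with the usual product estimate in $H^q\cap L^\infty$. Under \eqref{E}, we obtain for $\psi\in C_c^\infty(\Omega)$ that
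\begin{equation}\label{comp}
\|\psi\,\eta(v)\|_V\le c_{\eta,n}\bigl(\|\psi\|_{L^\infty}+\|\psi\|_{H^q(\R^d)}\bigr)\quad\text{if }\|v\|_V\le n.
\end{equation}
We denote by $\beta_-$ and $\beta_+$ the left and right derivatives of $\hb$, which may be infinite at $a$ and~$b$.

\begin{lemma}\label{Local}
Assume \eqref{E} and $a<b$, and let $y\in\D$ and $\xi\in V^*$ satisfy \eqref{second}. Let $\phi=\psi\,\eta(y)$ with $\psi\in C_c^\infty(\Omega)$ and $\eta\in C_c^\infty(\R)$. If $\supp\eta\subset(a,b)$, then $|\dual\xi\phi|\le c_\eta\|\phi\|_{L^1(\Omega)}$. If $\psi,\eta\ge0$, then
\[
\dual\xi\phi\ge\iO\beta_-(y)\phi\ \ \text{if }\supp\eta\subset(a,+\infty),\qquad
\dual\xi\phi\le\iO\beta_+(y)\phi\ \ \text{if }\supp\eta\subset(-\infty,b).
\]
\end{lemma}

\begin{proof}
Take $v=y\pm\eps\phi$ in \eqref{second}. The first claim holds since $\hb$ is Lipschitz continuous near $\supp\eta$. For the second one, we have $\dual\xi\phi\ge\iO\eps^{-1}\bigl(\hb(y)-\hb(y-\eps\phi)\bigr)$. For small $\eps$, the integrand is bounded below by $\beta_+(a')\phi$, where $a<a'<\min\{b,\min\supp\eta\}$. It increases to $\beta_-(y)\phi$ as $\eps\searrow0$, and monotone convergence applies. The third claim is symmetric.
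\end{proof}

\section{Continuous dependence and uniqueness}\label{UNIQ}

Let $y_1,y_2$ solve the reduced problem with data as in \eqref{contdep}. The set $\D_0$ is the same for both, so we can test \eqref{R2} for each of them with the other one and add. For $y=y_1-y_2$ we obtain
\[
\frac12\frac d{dt}\|y\|_X^2+\frac12\|y\|_V^2\le\dual{u_1-u_2}y+\kappa\|y\|_X^2 .
\]
The Young inequality and the Gronwall lemma give \eqref{contdep}, also for solutions of the reduced problem and on each interval $[0,t]$. In particular, $y$ and $\mu-P\mu=-\G y'$ are unique.

\begin{proof}[Proof of Theorem~\ref{Mu}]
Let $(y,\mu_1)$ and $(y,\mu_2)$ be solutions. We work at a fixed time outside a null set and put $e=\mu_1-\mu_2=\xi_1-\xi_2\in\N$. In both cases $\hb$ is differentiable on $(a,b)$. Lemma~\ref{Local} then gives $\iO e\,\psi\,\eta(y)=0$ for all nonnegative $\psi\in C_c^\infty(\Omega)$ and $\eta\in C_c^\infty(a,b)$. Hence
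\begin{equation}\label{ezero}
e=0\quad\text{a.e.\ in }\{a<y<b\}.
\end{equation}

(a) Suppose that $\{y=b\}$ has positive measure. Then $b$ and $\hb(b)$ are finite, and $\beta_-(b)=+\infty$ because $\beta$ is single-valued. This contradicts Lemma~\ref{Local} with $\eta(b)=1$ and a suitable~$\psi$. The same holds for $a$, so $e=0$.

(b) Here $e$ is a constant. If $e\ne0$, then $|y|=1$ a.e.\ by \eqref{ezero}, and $y$ is not constant because its mean value lies in $(-1,1)$. Integer-valued functions in $H^{1/2}(\Omega)$ are constant \cite[App.~B]{BBM}. So it suffices to prove that $y\in H^{1/2}(\Omega)$ if $\sigma\ge1/8$.

For $\sigma\ge1/4$ this follows from $V\subset H^{2\sigma}(\Omega)$. For $\sigma<1/4$, the semigroup generated by $-B^{2\sigma}$ is subordinate to the heat semigroup, so it is a contraction on $L^\infty(\Omega)$. Thus $v_\eps=(I+\eps B^{2\sigma})^{-1}y$ belongs to~$\D$. With $g=\mu_1+u-\tau y'-\pi(y)\in H$, inequality \eqref{second} gives
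\[
\eps\|B^{2\sigma}v_\eps\|^2\le(B^\sigma y,B^\sigma(y-v_\eps))\le(g,y-v_\eps)=\eps\,(g,B^{2\sigma}v_\eps).
\]
Therefore $y\in D(B^{2\sigma})\subset H^{4\sigma}(\Omega)$, and $4\sigma\ge1/2$.

Finally, let $\sigma<1/8$. Let $y_0=1$ in a ball compactly contained in $\Omega$, and $y_0=-1$ elsewhere. Then $y_0\in H^{4\sigma}(\Omega)=D(B^{2\sigma})$. Take $u=B^{2\sigma}y_0+\pi(y_0)+y_0\in H$. For every constant $m\in[-1,1]$ the pair $(y_0,m)$ is a solution, since $\xi=m+y_0\in\beta(y_0)$.
\end{proof}

\section{Approximation}\label{APPR}

We assume that $y_0\in\D$ and that \eqref{I} holds. By Remark~\ref{RemI}, we may suppose that $s<1$. In this section $u\in C^\infty([0,T];W)$, and the constants $c$ do not depend on the data.

By the theory of gradient flows with Lipschitz perturbations \cite[Thm.~3.6, Prop.~3.12, Lemma~3.3]{Brezis}, problem \eqref{GF} with $z(0)=0$ has a solution $z\in H^1(0,T;X)$, and $\varphi(z)$ is absolutely continuous on $[0,T]$ and obeys the chain rule. Thus $y=y_0+z$ solves the reduced problem, and
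\begin{equation}\label{energy}
E(y(t))-E(y(t'))=\int_{t'}^t\bigl(\dual u{y'}-\|y'\|_X^2\bigr)\quad\text{for all }t,t'\in[0,T].
\end{equation}
When $J=[0,T]$ we simply write $D$, $N$, $F$ and $\var$.

\step{First a priori estimate}
We take $v=y_0$ in \eqref{R2} and use \eqref{coerc} and the Gronwall lemma. This gives
\begin{equation}\label{e1}
\sup_{t\in[0,T]}\|y(t)-y_0\|_X^2\le cM.
\end{equation}

\step{Second a priori estimate}
Set $g=\tilde u-y'+\kappa(y-y_0)\in L^2(0,T;X)$. Writing \eqref{R2} at two times and adding, we have, for a.a.\ $t$ and $t'$,
\[
\tfrac12\|y(t)-y(t')\|_V^2\le(g(t)-g(t'),y(t)-y(t'))_X .
\]
We extend $y$ and $g$ to even $2T$-periodic functions, choose $t'=t+h$, and integrate over a period. We obtain
\[
\frac12\sum_k\sin^2(\omega_kh/2)\,\|y_k\|_V^2\le\sum_k\sin^2(\omega_kh/2)\,(g_k,y_k)_X .
\]
Next, we integrate against $h^{-2}dh$ over $(0,\infty)$, which turns $\sin^2(\omega_kh/2)$ into a fixed multiple of~$\omega_k$. This is allowed because $\sum_k\omega_k|(g_k,y_k)_X|\le\|g\|_{L^2(0,T;X)}D$ is finite. The part of $g$ given by $-y'+\kappa(y-y_0)$ contributes at most $cD^2$. By \eqref{F1}, we conclude that
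\begin{equation}\label{e2}
[y]^2_{1/2,[0,T],V}\le c\sum_k\omega_k|\dual{u_k}{y_k}|+cD^2<+\infty .
\end{equation}

\step{Third a priori estimate}
Let $J=[t_1,t_2]$ have length~$\ell$. By Chebyshev's inequality and \eqref{poinc}, the middle third of $J$ contains a time $t_*$ at which \eqref{R2} holds and
\[
\|y'(t_*)\|_X^2\le9\,\ell^{-1}D(J)^2,\qquad\|u(t_*)-u_J\|_{Z^*}^2\le9\,\ell^{2s-1}F(J)^2 .
\]
Let $t\in\{t_1,t_2\}$, and let $I$ be the interval with endpoints $t$ and~$t_*$. We write \eqref{R2} at $t_*$ with $v=y(t)$, and use \eqref{energy} and $\|y(t)-y(t_*)\|_X^2\le\ell D(J)^2$. The result is
\begin{equation}\label{incr}
\tfrac14\|y(t)-y(t_*)\|_V^2\le\Bigl|\int_I\dual{u-u(t_*)}{y'}\Bigr|+cD(J)^2 .
\end{equation}
The integral is at most $\|u\|_{L^\infty(0,T;W)}(\ell+D(J)^2)$. Summing over partitions, we see that $\var<+\infty$. In view of \eqref{e2}, $N$ is finite and Lemma~\ref{Key} applies.

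We now split $u-u(t_*)=(u-u_I)+(u_I-u(t_*))$. Since $|I|\ge\ell/3$, inequality \eqref{poinc} and the choice of $t_*$ give $\|u_I-u(t_*)\|_{Z^*}\le c\,\ell^{s-1/2}F(J)$. By \eqref{k3} on $I$ and \eqref{k1} on $J$, the integral in \eqref{incr} is at most $cF(J)N(J)$. Hence
\[
\|y(t_2)-y(t_1)\|_V^2\le c\bigl(F(J)N(J)+D(J)^2\bigr).
\]
We sum over an arbitrary partition. The Schwarz inequality and superadditivity give $\var^2\le c(FN+D^2)$. Adding \eqref{e2} and using \eqref{k2}, we arrive at $N^2\le c(FN+D^2)$, that is,
\begin{equation}\label{e3}
N\le c\,(F+D).
\end{equation}

\step{Fourth a priori estimate}
If $|J|\ge T/2$, then \eqref{k1} and \eqref{k3} give $|\int_J\dual u{y'}|\le cM^{1/2}N$. For each $t$, one of the intervals $[0,t]$ and $[t,T]$ has this length. Hence the same bound holds for $\int_0^t\dual u{y'}$, for every~$t$. From \eqref{energy}, \eqref{coerc}, \eqref{e1} and \eqref{e3} we infer that
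\[
D^2+\sup_{t\in[0,T]}\Psi(y(t))\le cM+cM^{1/2}N\le cM+cM^{1/2}D .
\]
Using \eqref{e3} once more, we conclude that
\begin{equation}\label{e4}
N^2+\sup_{t\in[0,T]}\bigl(\|y(t)\|_V^2+\Psi(y(t))\bigr)\le cM .
\end{equation}

\section{Existence}\label{EXIS}

We first complete the proof of Theorem~\ref{Main}.

\step{Limit}
Given $u\in H^s(0,T;Z^*)$, choose $u_n\in C^\infty([0,T];W)$ converging to $u$ in that space. Let $y_n$ be the corresponding solutions of the reduced problem. By \eqref{contdep}, $y_n-y_0$ converges in $C^0([0,T];X)\cap L^2(0,T;V)$ to some $y-y_0$. By \eqref{e4}, $y_n'\to y'$ weakly in $L^2(0,T;X)$, and $y_n(t)\to y(t)$ weakly in $V$ for every~$t$. Thus \eqref{e4} holds for $y$, by lower semicontinuity.

We integrate \eqref{R2} for $y_n$ over an arbitrary interval and pass to the limit, using Fatou's lemma for $E(y_n)$. Then we shrink the interval to a common Lebesgue point of $u$, $y$, $y'$, $E(y)$, $\dual uy$, $(y',y-y_0)_X$, $\|y\|_V^2$ and $\|y\|_X^2$. This shows that $y$ solves the reduced problem. Since $\var<+\infty$, the function $y$ has one-sided limits in $V$ at every time. They coincide with $y(t)$ because $y$ is continuous in~$W^*$. Hence $y\in C^0([0,T];V)$.

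\step{Construction of the chemical potential}
We set
\begin{gather*}
g=-\G y'+u-\tau y'-B^{2\sigma}y-\pi(y)\in L^2(0,T;V^*),\\
\Lambda_t(v)=\Psi(v)-\Psi(y(t))-\dual{g(t)}{v-y(t)}.
\end{gather*}
For a.a.\ $t$, inequality \eqref{R1} says that $\Lambda_t\ge0$ on $\D_0$. Let $\N_0$ be the span of $P(\D-y_0)$. We look for $e(t)\in\N_0$ such that
\begin{equation}\label{mult}
(e(t),v-y_0)\le\Lambda_t(v)\quad\text{for all }v\in\D .
\end{equation}
The function $\nu\mapsto\inf\{\Lambda_t(v):v\in\D,\ P(v-y_0)=\nu\}$ is convex on $P(\D-y_0)$ and vanishes at~$0$. By \eqref{K}, the point $0$ is interior to this set in $\N_0$. So the function is finite and has a subgradient at $0$, which satisfies \eqref{mult}.

Since the graph of $\Psi|_\D$ in $V\times\R$ is separable, it suffices to impose \eqref{mult} for countably many $v$, independent of~$t$. The admissible $e(t)$ therefore form a nonempty countable intersection of closed half-spaces that depend measurably on $t$. Hence there is a measurable selection \cite[Thm.~14.36, Cor.~14.6]{RW}.

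Let $\{\nu_i\}$ be an orthonormal basis of $\N_0$. By \eqref{K}, there are $\delta>0$ and $v_i^\pm\in\D$ with $P(v_i^\pm-y_0)=\pm\delta\nu_i$. Inserting them in \eqref{mult} and using $\Psi\ge0$, we find
\begin{equation}\label{multbound}
\|e(t)\|\le c_{y_0}\bigl(1+\|g(t)\|_{V^*}\bigr)\bigl(1+\|y(t)\|_V\bigr).
\end{equation}
Thus $\mu=e-\G y'$ belongs to $L^2(0,T;W)$ and satisfies \eqref{first}. Since $(e,v-y_0)=(e,v-y)$, inequality \eqref{mult} is exactly \eqref{second}. The estimates follow from \eqref{e4} and \eqref{multbound}, and Theorem~\ref{Main} is proved. We note for later use that, if $\N_0=\N$, then $e=P\mu$ satisfies \eqref{mult} and \eqref{multbound} for \emph{every} solution.

\begin{remark}\label{RemW11}
Under \eqref{K}, a solution also exists for $y_0\in\D$ and $u\in W^{1,1}(0,T;V^*)$. Indeed, integrating by parts in \eqref{energy} and using \eqref{coerc} and \eqref{e1}, we bound $D$ and $\sup_t(\|y(t)\|_V+\Psi(y(t)))$ in terms of this norm of~$u$. These bounds suffice for the passage to the limit and for the construction of~$\mu$.
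\end{remark}

\step{Sufficiency in Theorem~\ref{Elliptic}}
The set $\D$ contains every function in $C_c^\infty(\Omega)$ whose range lies in the effective domain of $\hb$. Therefore
\[
\sup_{v\in\D}\,(e,v)=b\iO e^+-a\iO e^-\quad\text{for }e\in\N .
\]
By the supporting hyperplane theorem, (ii) implies that $Py_0$ is interior to $P(\D)$ in~$\N$. So \eqref{K} holds, with $\N_0=\N$. Next, \eqref{E} gives $\|v\|_{H^{-p}(\Omega)}\le c\|v\|_{W^*}$. The interpolation inequality between $H^q(\Omega)$ and $H^{-p}(\Omega)$ \cite[Sect.~4.3.1]{Tri} then yields
\begin{equation}\label{interp}
\|v\|\le c\,\|v\|_V^{2s_*}\|v\|_{W^*}^{1-2s_*}\quad\text{for }v\in V .
\end{equation}
By Remark~\ref{RemI}, Theorem~\ref{Main} applies with $Z=H$ and the exponent $s_*$, or with the exponent $0$ if $\tau>0$. This proves the sufficiency of (i)--(iii).

\section{Necessity}\label{NEC}

\begin{proof}[Proof of Theorem~\ref{Converse}]
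We may assume that $s\le1/2$, and it suffices to consider $h\le T/2$. The map $u\mapsto y$ is linear, and by \eqref{contdep} it has a closed graph. Hence
\[
\|y'\|_{L^2(0,T;X)}+\|y\|_{L^\infty(0,T;V)}\le c\,\|u\|_{H^s(0,T;Z^*)} .
\]
There is a scalar function $\chi_h$, equal to $1$ on $(0,h)$, with $\|\chi_h\|^2_{H^s(0,T)}\le c/\Gamma_s(h)$. For $s<1/2$, take the characteristic function of $(0,h)$. For $s=1/2$, take $\min\{1,\ln(T/t)/\ln(T/h)\}$. This is the trace of a radial function whose squared $H^1(\R^2)$ norm is at most $c/\ln(T/h)$.

Let $v\in V_0$, and choose $g\in Z^*$ of norm one with $\dual gv=\|v\|_Z$. For $u=\chi_hg$, inequality \eqref{R1} is an equation, which we average over $(0,h)$. We get
\[
\|v\|_Z=\frac1h\int_0^h\bigl((y',v)_X+\dual{B^{2\sigma}y+\pi(y)}v\bigr)\le c\,\Gamma_s(h)^{-1/2}\bigl(h^{-1/2}\|v\|_X+\|v\|_V\bigr).\qedhere
\]
\end{proof}

In the rest of the section we prove the necessity part of Theorem~\ref{Elliptic}.

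\step{Necessity of (i)}
Let $(y,\mu)$ be a solution for $u=0$. Then $z=y-y_0\in H^1(0,T;X)$ satisfies \eqref{GF}. By \cite[Lemma~3.3]{Brezis}, $\varphi(z)$ is absolutely continuous on $[0,T]$. Hence $\varphi(0)$ is finite, which is~(i).

\step{Necessity of (ii)}
Suppose that (i) holds and that (ii) fails for some $e$. By symmetry, we may assume that $G=\{e>0\}$ has positive measure. Then $b<+\infty$, and every $v\in\D_0$ equals $b$ a.e.\ in $G$, because $(e,v)=(e,y_0)$ and $a\le v\le b$.

We may assume that a solution $(y,\mu)$ exists for $u=0$; let $\xi$ be as in \eqref{second}. Fix a nonnegative $\eta\in C_c^\infty(a,+\infty)$ with $\eta(b)=1$. The function $\beta_-\eta$ is bounded below by some constant $-c_\eta$. By \eqref{comp} and Lemma~\ref{Local},
\[
\psi\mapsto\int_0^T\dual\xi{\psi\,\eta(y)}\,dt+c_\eta T\iO\psi
\]
is a positive linear functional on $C_c^\infty(\Omega)$, hence a Radon measure~$m$. Let $m_{ac}$ be the density of its absolutely continuous part. Choose $G'\subset G$ of positive measure on which $m_{ac}$ and all elements of a basis of $\N$ are bounded. Then choose $w\in H$ that vanishes outside $G'$ and is not essentially bounded below.

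Suppose that a solution exists for $u=w$. Since $(w,v_1-v_2)=0$ for $v_1,v_2\in\D_0$, the reduced problem is the same as for $u=0$. So this solution has the form $(y,\mu+e_w)$ with $e_w\in L^2(0,T;\N)$. Lemma~\ref{Local}, applied to $\xi+e_w+w$, shows that the measure
\[
m+\Bigl(\int_0^T(e_w+w)\,\eta(y)\,dt\Bigr)dx
\]
is nonnegative. As $\eta(y)=1$ in $G$, we deduce that $m_{ac}+\int_0^Te_w\,dt+Tw\ge0$ a.e.\ in~$G'$. The first two terms are bounded there, which is a contradiction.

\medskip
For (iii) we need oscillating test functions that live where $y$ stays away from $a$ and~$b$.

\begin{lemma}\label{Osc}
Assume \eqref{E}. Let $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$, and let $n,\gamma>0$. For every large $k$ there is $g_k\in H$ with $|g_k|\le1$ and the following property. If $\|v\|_V\le n$ and $\iO\eta(v)\ge\gamma$, then for some $\psi\in C_c^\infty(\Omega)$ the function $\phi=\psi\,\eta(v)$ satisfies
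\[
\|\phi\|_{L^\infty}\le c,\qquad\|\phi\|_V\le c\,k^q,\qquad\|\phi\|_{W^*}\le c\,k^{-p},\qquad(g_k,\phi)\ge1/c,
\]
with $c$ independent of $k$ and $v$.
\end{lemma}

\begin{proof}
Put $\eps=\gamma/(4|\Omega|)$, $S_0=(0,1)^d$ and $j=\lceil p\rceil$. Let $\mathcal P$ be the space of polynomials of degree less than~$j$. The measurable weights $\omega:S_0\to[0,1]$ with $\int\omega\ge\eps$ form a weakly-star compact set, and $\int\omega R^2>0$ for every polynomial $R\ne0$. Hence the norms of the spaces $L^2(\omega\,dx)$ are uniformly equivalent on $\R x_1^j+\mathcal P$. Let $R_\omega\in x_1^j+\mathcal P$ be orthogonal to $\mathcal P$ in $L^2(\omega\,dx)$. Then the coefficients of $R_\omega$ are bounded, and
\[
\int\omega R_\omega x_1^j=\int\omega R_\omega^2\ge1/c,
\]
uniformly in~$\omega$.

Fix $\theta\in C_c^\infty(S_0)$ with $0\le\theta\le1$ and $\int\theta\ge1-\eps$. For large $k$, the cubes $S=x_S+k^{-1}S_0\subset\Omega$ with $x_S\in k^{-1}\mathbb Z^d$ cover $\Omega$ up to a set of measure at most $\gamma/4$. Define $g_k(x_S+x/k)=x_1^j$ on these cubes, and $g_k=0$ elsewhere. The weights $\omega_S(x)=\theta(x)\,\eta(v(x_S+x/k))$ satisfy $\sum_S|S|\int\omega_S\ge\gamma/2$. So the cubes with $\int\omega_S\ge\eps$ have total volume at least $\gamma/4$. On them we set $\psi(x_S+x/k)=\theta(x)R_{\omega_S}(x)$, and elsewhere $\psi=0$.

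Then $(g_k,\phi)\ge1/c$ and $|\partial^\alpha\psi|\le c_\alpha k^{|\alpha|}$ for every multi-index~$\alpha$. With \eqref{comp}, this gives the first two bounds. On each cube, $\phi$ is orthogonal to~$\mathcal P$. The Bramble--Hilbert lemma \cite{DS} states that $\inf_{R\in\mathcal P}\|w-R\|_{L^2(S)}\le ck^{-p}|w|_{H^p(S)}$, where $|\cdot|_{H^p(S)}$ is the seminorm of top order. Summing over the cubes, we get $|(w,\phi)|\le ck^{-p}\|w\|_{H^p(\Omega)}\le ck^{-p}\|w\|_W$ for all $w\in W$.
\end{proof}

\step{Necessity of (iii)}
Let $\tau=0$ and $s<s_*$, and suppose that a solution exists for every $u\in\U:=H^s(0,T;H)$. By increasing $s$, we may assume that $s>0$. We already know that (i) and (ii) hold.

We first find a solution that takes values in $(a,b)$ on a set of positive measure. Choose $v\in\D$ with this property. Since $Py_0$ is interior to $P(\D)$, for small $\eps>0$ there is $v'\in\D$ such that $y_1:=\eps v+(1-\eps)v'$ belongs to $\D_0$. Then $y_1$ has the same property, and we fix $\eta\in C_c^\infty(a,b)$ with $0\le\eta\le1$ and $\iO\eta(y_1)>0$.

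For $\lambda>0$, apply Theorem~\ref{Main} with $\pi(\rho)+\lambda\rho$ in place of $\pi(\rho)$ and with the forcing term $\lambda y_1$. The resulting $y^\lambda\in H^{1/2}(0,T;V)$ solves the original problem with $u=\lambda(y_1-y^\lambda)\in\U$. Taking $v=y_1$ in \eqref{R2} and using \eqref{coerc}, we obtain
\[
(\lambda-c)\,\|y^\lambda-y_1\|^2_{L^2(Q)}\le c,
\]
with $c$ independent of $\lambda$. Hence the set $\mathcal O$ of those $u\in\U$ whose solution satisfies $\int_Q\eta(y)>0$ is nonempty. It is open by \eqref{contdep}.

Next, let $\U_n$ be the set of those $u\in\U$ for which $\|y\|_{L^\infty(0,T;V)}+\|y'\|_{L^2(0,T;X)}\le n$. These sets cover $\U$, and they are closed by \eqref{contdep} and weak lower semicontinuity. By Baire's theorem, some $\U_n\cap\mathcal O$ contains a ball of~$\U$. We may assume that its center $u_*$ belongs to $C^0([0,T];H)$. The corresponding solution $y_*$ satisfies $2\gamma:=\iO\eta(y_*(t_0))>0$ for some $t_0<T$.

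With $g_k$ from Lemma~\ref{Osc}, we set
\[
h_k=k^{-2(p+q)},\qquad J_k=(t_0,t_0+h_k),\qquad\rho_k=\delta\,h_k^{s-1/2},\qquad u_k=u_*+\rho_k\,\mathbf 1_{J_k}\,g_k .
\]
Since $\|\mathbf 1_{J_k}\|^2_{H^s(0,T)}\le c\,h_k^{1-2s}$, we can fix $\delta>0$ so that $u_k$ lies in the ball for all large~$k$. Let $(y_k,\mu_k)$ be a solution for $u_k$. By \eqref{multbound}, the functions $\mu_k$ are bounded in $L^2(0,T;W)$. Moreover, $y_k=y_*$ on $[0,t_0]$, so that $\|y_k(t)-y_*(t_0)\|_X\le n\,h_k^{1/2}$ on~$J_k$. By \eqref{interp}, we have $\iO\eta(y_k(t))\ge\gamma$ on $J_k$ for large~$k$.

For a.a.\ $t\in J_k$, let $\phi$ be given by Lemma~\ref{Osc} with $v=y_k(t)$. The definition of $\xi_k$ and the first claim of Lemma~\ref{Local} give
\begin{align*}
\rho_k/c\le\rho_k(g_k,\phi)&=\dual{\xi_k(t)}\phi+(B^\sigma y_k(t),B^\sigma\phi)+\bigl(\pi(y_k(t))-u_*(t)-\mu_k(t),\phi\bigr)\\
&\le c\,\bigl(k^q+k^{-p}\|\mu_k(t)\|_W\bigr).
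\end{align*}
Averaging over $J_k$, we find that $\rho_k\le c\,(k^q+k^{-p}h_k^{-1/2})=2c\,k^q$. On the other hand, $\rho_k=\delta\,k^{(p+q)(1-2s)}$, and $(p+q)(1-2s)>q$ because $s<s_*$. This is impossible for large $k$, and the proof of Theorem~\ref{Elliptic} is complete.\qed

\end{document}
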